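\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\defn#1{\textbf{\textit{\boldmath #1}}}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{The Regular Octahedron Shares No Unfolding\\ with Any Other Platonic Solid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that no polygon folds into both a regular octahedron and a different Platonic solid.
The cuts may lie anywhere on the surface, and the polygon may have any finite number of sides and may overlap itself.
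This decides four of the ten pairs in the Platonic refolding problem of M.~Demaine, Hurtado, and Pegg; no pair had been decided before.
The proof rests on an identity satisfied by any two convex polyhedra with a common unfolding: after a suitable discontinuous linear map is applied to the plane, their areas differ by at most three cross products, and the vertex curvatures limit the number further.
The identity also shows that no two distinct Platonic solids have a common unfolding with both gluings edge-to-edge, and that some convex polyhedra refold into no tetramonohedron, which answers a question of Demaine et al.
For unrestricted polygons, the other six Platonic pairs remain open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Take the surface of a convex polyhedron, and cut it along a tree of finitely many geodesic segments that reaches every vertex.
The surface opens into a flat polygon, called an \defn{unfolding}.
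The cuts need not follow edges, and we allow the polygon to overlap itself.
Two polyhedra have a \defn{common unfolding}, or a \defn{1-step refolding}, if one polygon is an unfolding of both.

Equal surface area is necessary for a refolding.
Chung, Demaine, Diomidova, Kamata, Lynch, Uehara, and Zhang \cite{TwoStep} proved that it is sufficient if we allow two steps, with an intermediate surface that may be nonconvex.
The problem that started the subject asks for one step: can a Platonic solid be refolded into a different Platonic solid?
It was posed by M.~Demaine in 1998 and by Hurtado and Pegg in 2000 \cite[Open Problem~25.6]{GFA}, and it is listed as open in \cite{DK}.
To our knowledge, none of the ten pairs had been decided.

In this paper, we decide four of them:
\emph{the regular octahedron has no common unfolding with the regular tetrahedron, the cube, the regular dodecahedron, or the regular icosahedron} (Theorem~\ref{thm:octahedron}).
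So the form of the problem stated in \cite{Refolding}, whether every Platonic solid refolds into every other, has a negative answer, and the two steps of \cite{TwoStep} are needed even between Platonic solids.

The difficulty is that the two gluings of a common unfolding need not share a finite subdivision of its boundary.
A boundary point that follows the two gluings alternately can have an infinite orbit.
We show that such orbits contribute a term of bounded rank to an algebraic version of area, and that the bound can be read from the curvatures (Theorem~\ref{thm:identity}).
This result applies to all convex polyhedra, and it has several more consequences:
\begin{enumerate}
\item \textbf{Edge-to-edge gluings:}
  No two distinct Platonic solids have a common unfolding whose boundary can be divided into finitely many segments that both gluings match in pairs.
\item \textbf{Rational angles:}
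  No two distinct Platonic solids, except possibly the tetrahedron and icosahedron, have a common unfolding whose angles are all rational multiples of~$\pi$.
\item \textbf{Prescribed curvatures:}
  Fix any convex polyhedron $\cQ$ and any list of at least eight curvatures.
  Almost every convex polyhedron with those curvatures has no common unfolding with~$\cQ$.
\item \textbf{Tetramonohedra:}
  Fix any list of at least nine curvatures.
  Almost every convex polyhedron with those curvatures has no common unfolding with any \defn{tetramonohedron}, that is, any convex polyhedron with four vertices of curvature~$\pi$.
  The existence of such a polyhedron was asked in \cite{Refolding}.
\end{enumerate}

Earlier work on Platonic solids restricted the cuts or relaxed the target.
Horiyama and Uehara \cite{HU} showed that no \emph{edge} unfolding of another Platonic solid folds into a regular tetrahedron.
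Shirakawa, Horiyama, and Uehara \cite{SHU} refolded the cube into nearly regular tetrahedra, and Araki, Horiyama, and Uehara \cite{AHU} refolded the regular tetrahedron into two Johnson--Zalgaller solids.
Demaine, Demaine, Diomidova, Kamata, Uehara, and Zhang \cite{Refolding} connected all Platonic solids by short sequences of refoldings through convex polyhedra.
Their sequence from the tetrahedron to the octahedron has two steps, which we now know to be optimal.

The closest work is by Demaine and Kamata \cite{DK}.
Following a partial result of Arseneva, Demaine, Kamata, and Uehara \cite{ADKU}, they found the first pairs of convex polyhedra with no common unfolding.
Their hypotheses hold for almost all curvatures but, as they point out, fail for every pair containing a Platonic solid.
One hypothesis forces the gluings to be edge-to-edge, and they then compare signed areas after a field embedding.
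Our graph $G$ in Section~\ref{sec:clusters} is a finite part of their vertex matching diagram, and the balance of curvature on its components appears in their proof.
Our main new ingredients are the treatment of gluings that are not edge-to-edge and a divisibility argument for the icosahedron.
We also draw on older ideas.
Applying a discontinuous linear map to an area goes back to Dehn \cite{Dehn}.
Our twisted area is a version of the $J$-invariant of Kenyon and Smillie \cite{KS} and of Thurston's area form \cite{Thurston}, and the term of bounded rank is a version of the Sah--Arnoux--Fathi invariant of an interval exchange \cite{Arnoux}.

We fix notation in Section~\ref{sec:model} and prove the general obstruction in Section~\ref{sec:general}.
We then apply it to Platonic solids (Section~\ref{sec:platonic}) and to prescribed curvatures (Section~\ref{sec:curvatures}).

\section{Refolding Model}
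\label{sec:model}

A \defn{convex polyhedron} $\cP$ is the surface of a convex polytope, or a doubly covered convex polygon, with its intrinsic metric.
Each vertex $v \in V(\cP)$ has a \defn{curvature} $\kappa_v \in (0,2\pi)$, equal to $2\pi$ minus the total angle at~$v$.
The curvatures sum to~$4\pi$.

A common unfolding of $\cP$ and $\cQ$ is a flat closed disk $U$ with polygonal boundary, together with gluing maps $f_\cP \colon U \to \cP$ and $f_\cQ \colon U \to \cQ$.
These send $\partial U$ onto the cut trees $T_\cP$ and $T_\cQ$, and send the interior of $U$ bijectively and locally isometrically onto the complements of the trees.
This covers the refolding steps of \cite{TwoStep}, because extra cuts, reglued afterward, turn any connected intermediate piece into a flat disk.
We call the common unfolding \defn{edge-to-edge} if $\partial U$ has one division into finitely many straight segments such that each of the two gluings matches whole segments in pairs.

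Fix a common unfolding and a local isometry $\dev \colon U \to \CC$, which need not be injective.
Orient $U$, $\cP$, and $\cQ$ so that $\dev$, $f_\cP$, and $f_\cQ$ preserve orientation.
We make the following definitions for $\cP$, and likewise for~$\cQ$.

\paragraph{Development.}
Choose a finite set of \defn{nodes} of $T_\cP$ that includes $V(\cP)$ and divides $T_\cP$ into geodesic edges.
Each edge comes from two segments of $\partial U$.
Its \defn{gluing isometry} is the orientation-preserving isometry of $\CC$ that takes one developed segment to the other and matches glued points.
Let $\Gamma_\cP$ be the group generated by these isometries, which is the holonomy group of~$\cP$.

Continuing $\dev$ across the cuts rolls $\cP$ over the plane, and lays down each face in positions that differ by elements of $\Gamma_\cP$.
The positions taken by a vertex $v$ are its \defn{images}.
They form one $\Gamma_\cP$-orbit, which contains $\dev(t)$ whenever $f_\cP(t) = v$.
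Loops around the vertices generate the fundamental group of $\cP \setminus V(\cP)$.
Hence $\Gamma_\cP$ is generated by finitely many rotations, each by an angle $\kappa_v$ about an image of~$v$.
Let $\Gamma$ be the group generated by $\Gamma_\cP$ and $\Gamma_\cQ$.

\paragraph{Twisted area.}
Let $V = V(\cP) \sqcup V(\cQ)$, and let $K \subset \CC$ be any field that contains $e^{i\kappa_v}$ for all $v \in V$.
Every element of $\Gamma$ has the form
\begin{equation}\label{eq:isometry}
  z \mapsto uz+b, \qquad u \in K, \quad |u| = 1, \quad b \in \CC.
\end{equation}
We regard $\CC$ as a vector space over $K$, and write $x \times y = \operatorname{Im}(\bar x y)$ for the cross product.
Triangulate the faces of $\cP$ by diagonals, and choose a developed position $a,b,c$, in counterclockwise order, for each triangle.
For a $K$-linear map $\psi \colon \CC \to \CC$, the \defn{twisted area} of $\cP$ is
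\[
  A_\cP(\psi) = \frac12 \sum_{\triangle abc} \psi(b-a) \times \psi(c-a).
\]
The choice of positions does not matter, because $\psi(ux) = u\,\psi(x)$ for $u \in K$.
When $\psi$ is the identity, $A_\cP(\psi)$ is the surface area.

\section{Obstruction Between Convex Polyhedra}
\label{sec:general}

For a set $X \subseteq V$, define
\[
  \kappa(X) = \sum_{v \in X \cap V(\cP)} \kappa_v \;-\; \sum_{v \in X \cap V(\cQ)} \kappa_v .
\]
Call $X$ \defn{odd} if $\kappa(X)$ is an odd multiple of~$\pi$.
All of our results come from the following theorem.

\begin{theorem}\label{thm:identity}
  Let $U$ be a common unfolding of convex polyhedra $\cP$ and $\cQ$.
  Then there are a partition of $V$ into \defn{clusters}, an integer $g \ge 0$, and vectors $x_1,y_1,\dots,x_g,y_g \in \CC$ with the following properties.
  \begin{enumerate}
  \item[(a)] Every cluster $X$ has $\kappa(X) \in \pi\ZZ$, and the images of its vertices all lie in one $\Gamma$-orbit.
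  \item[(b)] For each $j$, the vectors $x_j$ and $y_j$ are real multiples of one developed side of~$U$.
    For every $K$-linear map $\psi \colon \CC \to \CC$,
    \begin{equation}\label{eq:identity}
      A_\cP(\psi) - A_\cQ(\psi) = \frac12 \sum_{j=1}^{g} \psi(x_j) \times \psi(y_j).
    \end{equation}
  \item[(c)] If $g \ge 1$, then at least $2g+2$ clusters are odd. Consequently, $g \le 3$.
  \item[(d)] If the common unfolding is edge-to-edge, then we can take $g = 0$.
  \end{enumerate}
\end{theorem}

The right side of \eqref{eq:identity} can be nonzero because $\psi$ need not keep parallel vectors parallel.
For example, let $U$ be a parallelogram with sides $x$ and $y$, where $x \times y > 0$.
Gluing either pair of opposite sides gives a cylinder, and pinching its two ends shut gives a tetramonohedron.
The two results are quotients of the tori with lattices $\langle x,\, 2y+sx\rangle$ and $\langle 2x+ty,\, y\rangle$ by a half-turn, where $s,t \in \RR$ record where we pinch.
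With $K = \QQ$, their twisted areas differ by $\frac12\psi(x)\times\psi(sx) + \frac12\psi(y)\times\psi(ty)$.

To prove the theorem, we combine the two gluings into a single sphere whose signed area is the left side of \eqref{eq:identity}.
We then cut this sphere into parts of zero area and parts whose monodromy consists of translations and half-turns.

\subsection{Area of a Plane Bundle}

Let $\Sigma$ be a closed oriented piecewise-linear surface with finitely many marked points.
A \defn{plane bundle} $B$ on $\Sigma$ is a flat bundle with fiber $\CC$ over the unmarked points, whose transition maps are locally constant isometries of the form \eqref{eq:isometry}, and whose monodromy around each marked point is a nontrivial rotation.
We call the fixed point of that rotation the \defn{center}.
A section is \defn{constant} if it is locally constant in the charts.
For example, the center is a constant section near its marked point.

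Choose a triangulation of $\Sigma$ whose vertices include the marked points, and choose a point in the fiber over each unmarked vertex.
Reading a triangle in one chart, with each marked corner placed at its center, gives a triangle in the plane.
Affine interpolation then gives a piecewise-linear section.
Its \defn{area} is the sum of the signed areas of these triangles.

\begin{lemma}\label{lem:area}
  The area depends only on $B$, so we may write it as $\area(B)$.
\end{lemma}
\begin{proof}
  Subdividing a section does not change its area.
  So it suffices to compare two sections on the same triangulation that differ at one unmarked vertex~$w$.
  A single chart covers all triangles at~$w$.
  Their signed areas sum to the signed area of the closed polygon traced by the neighbors of $w$, which does not involve the value at~$w$.
\end{proof}

Given a $K$-linear map $\psi$, replace each isometry $\gamma(z) = uz+b$ of the form \eqref{eq:isometry} by $\gamma^\psi(z) = uz + \psi(b)$.
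This replacement is a group homomorphism, and
\begin{equation}\label{eq:equivariance}
  \psi(\gamma(z)) = \gamma^\psi(\psi(z)).
\end{equation}
Applying it to the transition maps of $B$ gives a plane bundle $B^\psi$.
By \eqref{eq:equivariance}, applying $\psi$ to coordinates takes constant sections of $B$ to constant sections of $B^\psi$, and centers to centers.

The development of $\cP$ defines a plane bundle $B_\cP$ on $\cP$, with marked points $V(\cP)$.
Its charts are the local continuations of $\dev$, and its centers are the images of the vertices.
Using the triangulation of the faces, we get
\begin{equation}\label{eq:polyhedron-area}
  \area(B_\cP^\psi) = A_\cP(\psi).
\end{equation}

\begin{lemma}\label{lem:half-turns}
  Let $B$ be a plane bundle on a sphere with $2h$ marked points, whose monodromy around each marked point is a half-turn.
  Then the monodromy group contains translations by vectors $x_j,y_j$, for $1 \le j \le h-1$, such that
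  \[
    \area(B^\psi) = \frac12 \sum_{j=1}^{h-1} \psi(x_j) \times \psi(y_j)
  \]
  for every $K$-linear map~$\psi$.
  (The sum is empty if $h \le 1$.)
\end{lemma}
\begin{proof}
  If $h = 0$, then $B^\psi$ is trivial and has a constant section, whose area is zero.
  Otherwise, take the double cover of the sphere branched at the marked points, which has genus $h-1$.
  The pullback of $B$ extends across the branch points, and its monodromy consists of translations.
  Let $x_j,y_j$ be the translation vectors along a symplectic basis of the homology of the cover.

  Lift a section of $B^\psi$ to a section $s$ on the cover.
  Then $ds$ is a closed complex 1-form with periods $\psi(x_j),\psi(y_j)$, up to a common sign.
  By the bilinear relation for closed 1-forms, the area of the lift is
  \[
    \int \operatorname{Re} ds \wedge \operatorname{Im} ds = \sum_j \psi(x_j) \times \psi(y_j).
  \]
  This is twice the area of the original section.
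\end{proof}

\subsection{Seam Sphere}

Let $C_\cP$ be the annulus $\partial U \times [0,1]$ with $(t,1)$ identified to $(t',1)$ whenever $f_\cP(t) = f_\cP(t')$.
It contains a copy of $T_\cP$ at height $1$, and we attach it to $U$ at height~$0$.
The union $U \cup C_\cP$ is a slightly enlarged copy of $U$, glued in the pattern of $f_\cP$.
So it is piecewise-linearly homeomorphic to $\cP$, by an orientation-preserving map that is the identity on $T_\cP$.
In particular, $C_\cP$ is a closed disk bounded by $\partial U$.
Define $C_\cQ$ in the same way.
The \defn{seam sphere} is the union of these two disks along $\partial U$:
\[
  S = C_\cP \cup C_\cQ .
\]
It contains both cut trees, and we mark the points of~$V$.

Define a bundle $B$ on $U \cup C_\cP \cup C_\cQ$ as follows.
Away from the two trees, use a single \defn{main chart}, whose fiber is the plane of $\dev$.
Across each edge of either tree, use its gluing isometry as the transition map.
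On $U \cup C_\cP$ this is a description of $B_\cP$, and on $U \cup C_\cQ$ it is a description of $B_\cQ$.
Thus $B$ extends across the nodes that are not vertices, and it restricts to a plane bundle on~$S$.

Orient $S$ to agree with $U \cup C_\cP$ on $C_\cP$.
It then disagrees with $U \cup C_\cQ$ on $C_\cQ$.

\begin{lemma}\label{lem:seam}
  \begin{enumerate}
  \item[(a)] The area of $B^\psi$ on $S$ is $A_\cP(\psi) - A_\cQ(\psi)$.
  \item[(b)] Let $D \subseteq S$ be a subsurface bounded by disjoint circles that avoid~$V$.
    The linear parts of the monodromies of $B$ along the oriented boundary circles have product $e^{\pm i\kappa(V \cap D)}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), choose one section of $B^\psi$ on all three disks.
  By \eqref{eq:polyhedron-area}, its areas on $U \cup C_\cP$ and $U \cup C_\cQ$ are $A_\cP(\psi)$ and $A_\cQ(\psi)$.
  Subtracting cancels $U$ and reverses the orientation of $C_\cQ$.

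  For (b), linear parts commute, so the product equals the product over small circles around the vertices in~$D$.
  The circle around $v$ contributes $e^{\pm i\kappa_v}$.
  By the choice of orientation, all vertices of $\cP$ have one sign and all vertices of $\cQ$ have the other.
\end{proof}

The bundle $B$ has a natural section $\sigma$ on $S$.
In the main chart, its value at each point of $\{t\} \times [0,1)$, in either disk, is $\dev(t)$.
It extends continuously across the trees because the gluing isometries match glued points.
At a vertex $v$, it tends to an image of $v$, which is the center.

\subsection{Clusters and Regions}
\label{sec:clusters}

The \defn{meridian} of $t \in \partial U$ is the union of the two copies of $\{t\} \times [0,1]$ in~$S$.
It joins $f_\cP(t)$ to $f_\cQ(t)$.
Let $F$ be the finite set of points of $\partial U$ that map to a node of at least one tree.
This set includes every corner of~$U$.
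The meridians of the points of $F$ form a finite graph $G$ embedded in $S$, which contains all nodes of both trees.
The clusters are the nonempty intersections of $V$ with the connected components of~$G$.

Let $H$ be a thin closed regular neighborhood of~$G$.
A \defn{region} is the closure of a component of $S \setminus H$.
Each boundary circle of $H$ lies between one component of $H$ and one region.

\begin{lemma}\label{lem:regions}
  \begin{enumerate}
  \item[(a)] The bundle $B$ has a constant section on $H \setminus V$.
  \item[(b)] The monodromy group of each region, read in the main chart at a base point, preserves the line through a developed side of~$U$.
  \item[(c)] The monodromy along each boundary circle of $H$ is the identity or a half-turn.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) The section $\sigma$ is constant along $G$, and near each vertex its restriction to $G$ agrees with the center.
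  So we have a constant section on the union of $G \setminus V$ with small punctured disks around the vertices.
  This union is a deformation retract of $H \setminus V$, so the section extends.

  (b) We claim that $\sigma$ maps a small neighborhood of each point of $S \setminus G$ onto a nondegenerate straight segment.
  A point off the trees lies on the meridian of some $t \notin F$, and $\partial U$ is straight near~$t$.
  A point on a tree lies inside an edge, and the gluing isometry identifies the two straight segments coming from the two sides of that edge.
  This proves the claim.
  The lines spanned by these segments are locally constant in the charts, so the monodromy of any loop in $S \setminus G$ preserves the line at its base point.
  At a base point off the trees, this is the line through a developed side of~$U$.

  (c) An orientation-preserving isometry that preserves a line is a translation along it or a half-turn.
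  The circle lies in a region, so this applies to its monodromy.
  The circle also lies in $H$, so its monodromy has a fixed point by~(a).
\end{proof}

Call a boundary circle of $H$ \defn{odd} if its monodromy is a half-turn.
A region $R$ contains no vertices, so by Lemma~\ref{lem:seam}(b) it has an even number $2h_R$ of odd circles.
Set
\[
  g = \sum_R \max\{h_R - 1,\, 0\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
  (a) Apply Lemma~\ref{lem:seam}(b) to a component of $H$ with vertex set~$X$.
  By Lemma~\ref{lem:regions}(c), we get $\kappa(X) \in \pi\ZZ$.
  Moreover, $X$ is odd exactly when the component has an odd number of odd circles.
  If the meridians of $t$ and $t'$ share an endpoint, then one of the gluings identifies $t$ with $t'$, so $\dev(t)$ and $\dev(t')$ lie in one $\Gamma$-orbit.
  Following paths in $G$ proves the claim about images.

  (b) Apply $\psi$ to the constant section from Lemma~\ref{lem:regions}(a), and extend the result to a piecewise-linear section of $B^\psi$ on~$S$.
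  Its area on $H$ is zero.
  Now take a region $R$, and cap each boundary circle with a disk, placing one marked point in the disk if the circle is odd.
  By Lemma~\ref{lem:regions}(c), the bundle $B$ and its constant section along the circle extend over the cap.
  The same then holds for $B^\psi$, and the caps add no area.
  The capped region is a sphere with $2h_R$ marked points.
  Lemma~\ref{lem:half-turns} expresses the area on $R$ as half a sum of $\max\{h_R-1,0\}$ terms $\psi(x_j) \times \psi(y_j)$, where $x_j$ and $y_j$ do not depend on~$\psi$.
  By Lemma~\ref{lem:regions}(b), these vectors are real multiples of one developed side.
  Summing over the regions and using Lemma~\ref{lem:seam}(a) gives \eqref{eq:identity}.

  (c) The boundary circles of $H$ cut the sphere $S$ into pieces.
  The graph with a vertex for each piece and an edge for each circle is a tree.
  Keep only the edges for odd circles, and discard isolated pieces.
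  If $g \ge 1$, the resulting forest is nonempty, so its number of leaves is at least
  \[
    2 + \sum_{\text{pieces of degree } d \ge 2} (d-2) \;\ge\; 2 + \sum_{R \,:\, h_R \ge 1} (2h_R - 2) \;=\; 2g+2 .
  \]
  Regions have even degree, so each leaf is a component of $H$ with exactly one odd circle.
  By the proof of (a), each leaf contains an odd cluster.
  Finally, the curvatures in an odd cluster add up to at least $\pi$, and all curvatures in $V$ add up to $8\pi$.
  Hence $2g+2 \le 8$.

  (d) Take the nodes of both trees to be the points glued from the endpoints of the common division of $\partial U$.
  Then $F$ is exactly this set of endpoints.
  The meridians over each open segment form a strip, and each end of a strip is attached to a whole end of another strip.
  The strips therefore join into cycles, so every region is an annulus and has $h_R \le 1$.
\end{proof}

\section{Obstruction Between Platonic Solids}
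\label{sec:platonic}

We now prove our main result.

\begin{theorem}\label{thm:octahedron}
  The regular octahedron has no common unfolding with the regular tetrahedron, the cube, the regular dodecahedron, or the regular icosahedron.
\end{theorem}

Write $\zeta_m = e^{2\pi i/m}$.
Table~\ref{tab:platonic} lists the data we need, where $a_\cP$ is the surface area of $\cP$ when scaled to unit edge length.
The developed edge vectors of a solid differ from each other by powers of the root of unity in the last column.

\begin{table}[htbp]
  \centering
  \begin{tabular}{lcccc}
    \hline
    Solid $\cP$ & Vertices & Curvature & $a_\cP$ & Root of unity \\
    \hline
    Tetrahedron  & 4  & $\pi$    & $\sqrt3$         & $\zeta_6$ \\
    Octahedron   & 6  & $2\pi/3$ & $2\sqrt3$        & $\zeta_6$ \\
    Cube         & 8  & $\pi/2$  & $6$              & $\zeta_4$ \\
    Icosahedron  & 12 & $\pi/3$  & $5\sqrt3$        & $\zeta_6$ \\
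    Dodecahedron & 20 & $\pi/5$  & $15\cot(\pi/5)$  & $\zeta_{10}$ \\
    \hline
  \end{tabular}
  \caption{The Platonic solids.}
  \label{tab:platonic}
\end{table}

Throughout this section, suppose that distinct Platonic solids $\cP$ and $\cQ$ have a common unfolding.
Let $K$ be the field generated by their two roots of unity, and let $p$ and $q$ be developed edge vectors of $\cP$ and~$\cQ$.
Any two images of vertices of $\cP$ differ by an element of $Kp$.
On $Kp$, a $K$-linear map $\psi$ is multiplication by $\psi(p)/p$.
The same holds for $\cQ$, so \eqref{eq:identity} becomes
\begin{equation}\label{eq:platonic}
  a_\cP\,|\psi(p)|^2 - a_\cQ\,|\psi(q)|^2 = \frac12 \sum_{j=1}^{g} \psi(x_j) \times \psi(y_j).
\end{equation}
We first use the arithmetic of the areas to show that this sum needs at least two terms.

\begin{lemma}\label{lem:norm}
  There is no $\alpha \in K$ with $|\alpha|^2 = a_\cP/a_\cQ$.
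  If one of the solids is the cube or the dodecahedron, then there is no such $\alpha$ in any cyclotomic field.
\end{lemma}
\begin{proof}
  If both solids have triangular faces, then $K = \QQ(\zeta_6)$, and the ratio or its inverse is $2$, $5$, or $5/2$.
  For $\alpha \in K$, we have $|\alpha|^2 = (m^2+mn+n^2)/d^2$ with integers $m,n,d$.
  Each of the primes $2$ and $5$ divides $m^2+mn+n^2$ only if it divides both $m$ and~$n$.
  So both primes have even exponent in $|\alpha|^2$ when $\alpha \ne 0$, which excludes these ratios.

  Every automorphism of a cyclotomic field commutes with complex conjugation, so all Galois conjugates of $|\alpha|^2$ are nonnegative.
  For the other pairs, it therefore suffices to find a negative conjugate of $a_\cP/a_\cQ$.
  In $\QQ(\zeta_{60})$,
  \[
    \sqrt3 = -i\,(\zeta_3 - \zeta_3^{-1}), \qquad \cot\frac\pi5 = i\,\frac{\zeta_5+1}{\zeta_5-1}.
  \]
  The automorphism that negates $i$ and fixes $\zeta_3,\zeta_5$ negates both numbers, which handles every pair containing the cube.
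  The automorphism that inverts $\zeta_3$ and fixes $i,\zeta_5$ negates only $\sqrt3$, which handles the remaining pairs containing the dodecahedron.
\end{proof}

For comparison, the two Johnson--Zalgaller solids that refold into the regular tetrahedron in \cite{AHU} have $12$ and $16$ equilateral faces.
Their ratios are $3 = |1-\zeta_3|^2$ and $4 = |2|^2$.

\begin{lemma}\label{lem:six}
  The vectors $p$ and $q$ are linearly independent over $K$, and $g \ge 2$.
  Hence there are at least six odd clusters.
\end{lemma}
\begin{proof}
  The surface areas are equal, so $|q/p|^2 = a_\cP/a_\cQ$.
  By Lemma~\ref{lem:norm}, $q/p \notin K$.

  Suppose $g \le 1$.
  Because $Kp + Kq$ has dimension two, there is a $K$-linear map $\psi \colon \CC \to K$ that does not vanish at both $p$ and $q$, but does vanish at $x_1$ if $g = 1$.
  By \eqref{eq:platonic}, $a_\cP|\psi(p)|^2 = a_\cQ|\psi(q)|^2$, so $\psi(p)$ and $\psi(q)$ are both nonzero.
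  Then $\alpha = \psi(q)/\psi(p)$ contradicts Lemma~\ref{lem:norm}.
  Thus $g \ge 2$, and Theorem~\ref{thm:identity}(c) gives six odd clusters.
\end{proof}

For three of the octahedron's partners, six odd clusters will be too many.
The icosahedron allows six, so it needs one more lemma.

\begin{lemma}\label{lem:descent}
  If $\cP$ is the octahedron and $\cQ$ is the icosahedron, then some cluster contains only vertices of~$\cP$.
\end{lemma}
\begin{proof}
  Suppose that every vertex of $\cP$ shares its cluster with a vertex of~$\cQ$.
  Translate the plane so that $0$ is an image of a vertex of~$\cQ$.
  All images of vertices of $\cQ$ then lie in $Kq$, where $K = \QQ(\zeta_3)$.
  By Lemma~\ref{lem:six}, there is a $K$-linear map $\psi \colon \CC \to K$ with $\psi(p) = 1$ and $\psi(q) = 0$.

  The group $\Gamma$ is generated by finitely many rotations $z \mapsto uz + (1-u)c$.
  For each one, either $u = \zeta_3$ and $c$ is an image of a vertex of $\cP$, or $u = \zeta_6$ and $c$ is an image of a vertex of~$\cQ$.
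  Let $M \subset K$ be the $\ZZ[\zeta_3]$-module generated by the corresponding numbers $(1-u)\psi(c)$.
  The maps $z \mapsto uz + m$ with $u^6 = 1$ and $m \in M$ form a group, which contains $\gamma^\psi$ for each generator~$\gamma$.
  Therefore $\gamma^\psi(0) \in M$ for every $\gamma \in \Gamma$.

  Let $c$ be any image of a vertex of~$\cP$.
  By our assumption and Theorem~\ref{thm:identity}(a), $c = \gamma(c')$ for some $\gamma \in \Gamma$ and some image $c'$ of a vertex of~$\cQ$.
  Because $\psi(c') = 0$, equation \eqref{eq:equivariance} gives
  \begin{equation}\label{eq:in-module}
    \psi(c) = \gamma^\psi(0) \in M .
  \end{equation}
  So the generators of $M$ that come from $\cP$ lie in $(1-\zeta_3)M$, while those that come from $\cQ$ are zero.
  Hence $M \subseteq (1-\zeta_3)M$.

  The finitely many generators of $M$ have a common denominator, so $M$ is a discrete subset of~$\CC$.
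  If $M \ne \{0\}$, a shortest nonzero element of $M$ would be $1-\zeta_3$ times another element, which is impossible because $|1-\zeta_3| = \sqrt3 > 1$.
  Thus $M = \{0\}$.
  But $p$ is the difference of two images of vertices of $\cP$, so \eqref{eq:in-module} gives $\psi(p) = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:octahedron}]
  Let $\cP$ be the octahedron, and let $\cQ$ have $n$ vertices, each of curvature $4\pi/n$.
  Consider an odd cluster with $k$ vertices of $\cP$ and $l$ vertices of~$\cQ$.
  Then $2k/3 - 4l/n$ is an odd integer.
  Multiplying by $3$ shows that $12l/n$ is an odd integer.

  For $n = 4$, $8$, or $20$, this forces $l$ to be at least $1$, $2$, or $5$, respectively.
  In each case $l \ge n/4$, so there are at most four odd clusters, contradicting Lemma~\ref{lem:six}.

  For $n = 12$, the number $l$ is odd and $3$ divides $2k-l$.
  So $3$ divides $k+l$, and every odd cluster has at least three vertices.
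  There are $18$ vertices in all, so the six odd clusters from Lemma~\ref{lem:six} contain every vertex.
  Each of them contains a vertex of $\cQ$, contradicting Lemma~\ref{lem:descent}.
\end{proof}

For the other pairs, we can exclude two natural classes of polygons.

\begin{corollary}\label{cor:other-pairs}
  No two distinct Platonic solids have an edge-to-edge common unfolding.
  No two, except possibly the tetrahedron and icosahedron, have a common unfolding whose angles are all rational multiples of~$\pi$.
\end{corollary}
\begin{proof}
  The first claim follows from Theorem~\ref{thm:identity}(d) and Lemma~\ref{lem:six}.

  For the second, Theorem~\ref{thm:octahedron} lets us assume that one solid is the cube or the dodecahedron.
  Rotate the plane so that each developed side of $U$ is a real multiple of a root of unity.
  Enlarge $K$ to a cyclotomic field containing these roots and $i$; equation \eqref{eq:platonic} still holds.
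  Let $K_0 = K \cap \RR$, so that $K = K_0 + iK_0$.
  For any $K_0$-linear map $\varphi \colon \RR \to K_0$, the formula $\psi(s+it) = \varphi(s) + i\varphi(t)$ defines a $K$-linear map $\psi \colon \CC \to K$.
  Choose $\varphi$ so that $\psi(p) \ne 0$.

  By Theorem~\ref{thm:identity}(b), each pair $x_j,y_j$ lies in a line $d_j\RR$ with $d_j \in K$.
  The map $\psi$ sends this line into itself, so the right side of \eqref{eq:platonic} vanishes.
  Then $\alpha = \psi(q)/\psi(p)$ contradicts Lemma~\ref{lem:norm}.
\end{proof}

\section{Obstruction for Prescribed Curvatures}
\label{sec:curvatures}

The bound $g \le 3$ holds whatever the curvatures are.
This lets us fix the curvatures arbitrarily and vary only the shape.

\begin{theorem}\label{thm:curvatures}
  Fix $\kappa_1,\dots,\kappa_n \in (0,2\pi)$ with sum $4\pi$.
  \begin{enumerate}
  \item[(a)] If $n \ge 8$, then for every convex polyhedron $\cQ$, almost every convex polyhedron $\cP$ with these curvatures and the same area as $\cQ$ has no common unfolding with~$\cQ$.
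  \item[(b)] If $n \ge 9$, then almost every convex polyhedron $\cP$ with these curvatures has no common unfolding with any tetramonohedron.
  \end{enumerate}
\end{theorem}

Here ``almost every'' refers to Lebesgue measure in the coordinates of the following theorem of Thurston.

\begin{theorem}[{\cite[Section~3]{Thurston}}]\label{thm:thurston}
  Let $\cP$ be a convex polyhedron with $n$ vertices, and fix a geodesic triangulation with vertex set $V(\cP)$.
  Consider the assignments of complex numbers to the oriented edges of the universal cover of $\cP \setminus V(\cP)$ that change sign when an edge is reversed, sum to zero around each triangle, and transform under deck transformations by the linear part of the holonomy.
  They form a complex vector space $Z$ of dimension $n-2$.
  The developed edge vectors, taken up to a complex factor, give local coordinates in the projectivization of $Z$ for the similarity classes of convex polyhedra with the same curvatures.
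  The total signed area of the triangles is a Hermitian form on $Z$ of signature $(1,n-3)$.
\end{theorem}

Let $E_\cP$ be the $K$-span of the differences between images of vertices of $\cP$, and define $E_\cQ$ likewise.
The equations defining $Z$ have coefficients in~$K$.
So we can choose $n-2$ developed edge vectors $w_1,\dots,w_{n-2}$ as coordinates on $Z$, and they span $E_\cP$ over~$K$.

\begin{lemma}\label{lem:rank}
  If $\cP$ and $\cQ$ have a common unfolding, then
  \[
    \dim_K E_\cP - \dim_K (E_\cP \cap E_\cQ) \le 4 .
  \]
\end{lemma}
\begin{proof}
  Call the left side~$d$.
  The $K$-linear maps $\psi \colon \CC \to \CC$ that vanish on $E_\cQ$ and on a fixed complement of $E_\cP + E_\cQ$ form a complex vector space of dimension~$d$.
  Applying $\psi$ to the developed edges of $\cP$ embeds this space linearly in $Z$, and the area form restricts to $A_\cP(\psi)$.
  By Theorem~\ref{thm:thurston}, the area form is negative definite on some hyperplane of~$Z$.

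  If $d \ge 5$, then $d > g+1$.
  So some nonzero $\psi$ in our space maps into this hyperplane and satisfies $\psi(x_1) = \dots = \psi(x_g) = 0$.
  For this map, $A_\cP(\psi) < 0$ and $A_\cQ(\psi) = 0$, while the right side of \eqref{eq:identity} is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curvatures}]
  Let $K$ be generated by the numbers $e^{i\kappa_v}$ of both polyhedra.
  By reflecting $\dev$ if necessary, we may assume that a common unfolding gives $\cP$ the orientation used for its coordinates.

  (a) Let $L$ be the field generated by $K$, the quotients of nonzero elements of $E_\cQ$, and their complex conjugates.
  This field is countable, and it does not depend on how $\cQ$ is placed in the plane.
  For almost every $\cP$, the coordinates $w_1,\dots,w_{n-2}$ are linearly independent over $L$, because this excludes only countably many hyperplanes.
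  Then $\dim_K E_\cP = n-2$.
  Also $\dim_K(E_\cP \cap E_\cQ) \le 1$: two $K$-independent elements of the intersection would have their quotient in $L$, giving a nontrivial $L$-linear relation among the~$w_j$.
  If there were a common unfolding, Lemma~\ref{lem:rank} would give $n-3 \le 4$.

  (b) Every vertex of a tetramonohedron $\cQ$ has $e^{i\kappa_v} = -1$, so the countable field $K$ does not depend on~$\cQ$.
  We have $\dim_K E_\cQ \le 2$, and almost every $\cP$ has $\dim_K E_\cP = n-2$.
  If there were a common unfolding, Lemma~\ref{lem:rank} would give $n-4 \le 4$.
\end{proof}

For an example of (b), take an equiangular 9-gon in which seven consecutive side lengths are algebraically independent and close to~$1$; the other two lengths are determined by closing the polygon.
Its double cover has $K = \QQ(\zeta_9)$ and $\dim_K E_\cP = 7$, so it refolds into no tetramonohedron.

\section{Conclusion}

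We showed that the regular octahedron cannot be refolded in one step into any other Platonic solid.
Together with the construction of \cite{TwoStep}, this makes its refolding distance to each of them exactly two.

Our method does not decide the other six pairs for unrestricted polygons.
The vertices of each of the other four solids can be divided into four sets of curvature $\pi$, so the curvatures leave room for eight odd clusters, none of which mixes the two solids.
We end with the following questions:
\begin{itemize}
\item Do the cube and the regular tetrahedron have a polygonal common unfolding?
  By Lemma~\ref{lem:six} and Corollary~\ref{cor:other-pairs}, it would need $g \in \{2,3\}$, gluings that are not edge-to-edge, and an angle that is an irrational multiple of~$\pi$.
\item Do the regular tetrahedron and icosahedron have a common unfolding whose angles are rational multiples of~$\pi$?
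\item What is the smallest number of vertices of a convex polyhedron that refolds into no tetramonohedron?
\item Can twisted areas give lower bounds for sequences of several refoldings through convex polyhedra?
  The obstacle is that the intermediate curvatures can enlarge the field~$K$.
\end{itemize}

\end{document}
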